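\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm,bbm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\SL}{\mathscr{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Cu}{\mathcal{Q}}
\newcommand{\xx}{\bm{x}}
\newcommand{\ee}{\bm{e}}
\newcommand{\kk}{\bm{k}}
\newcommand{\leb}{\bm{L}}
\newcommand{\Ind}{\mathbbm{1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
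\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\re}{Re}

\subjclass[2020]{41A65, 46B15, 46B25, 46B45}
\keywords{Nearly unconditional basis, threshold function, GT space, $\SL_\infty$-space, thresholding greedy algorithm}

\begin{document}

\title[Near unconditionality and GT spaces]{Nearly unconditional bases in Banach spaces whose dual is a GT space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena, Berasategui, Bern\'a and Lassalle proved that a nearly unconditional basis of a Banach space whose dual is a GT space is equivalent to the unit vector basis of $c_0$, provided that its threshold function satisfies $\lambda(a)\lesssim a^{-t}$ for some $t<1/2$. We find the optimal condition. Every other nearly unconditional basis of such a space satisfies $\lambda(a)\gtrsim 1/a$, and the rate $1/a$ is attained by a Markushevich basis of $c_0$. No growth condition is needed for democratic bases, or for Schauder bases of $\SL_\infty$-spaces. We also show that a separable $\SL_\infty$-space has a nearly unconditional basis if and only if it contains $c_0$.
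\end{abstract}

\maketitle

\section{Introduction}\noindent
The spaces $c_0$, $\ell_1$ and $\ell_2$ are the only Banach spaces with a unique semi-normalized unconditional basis \cite{LP1968,LZ1969}. They part ways when unconditionality is relaxed to quasi-greediness, the property introduced in \cite{KT1999} that characterizes the convergence of the Thresholding Greedy Algorithm (TGA for short). Both $\ell_1$ and $\ell_2$ have conditional quasi-greedy bases \cite{DM2001,Woj2000}. In contrast, Dilworth, Kalton and Kutzarova \cite[Section 8]{DKK2003} proved that if the dual of $\XX$ satisfies Grothendieck's theorem (that is, $\XX^*$ is a GT space), then any quasi-greedy basis of $\XX$ is equivalent to the unit vector basis of $c_0$.

One may ask how little unconditionality this rigidity requires. The natural class to test is that of Elton's nearly unconditional bases \cite{Elton1978}, whose conditionality is measured by a threshold function $\lambda$ on $(0,1)$. In \cite[Proposition 8.1]{DKK2003} the conclusion was reached for nearly unconditional bases that are Hilbertian. Albiac, Ansorena, Berasategui, Bern\'a and Lassalle \cite[Theorem 4.4]{AABBL} then obtained it under the assumption
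\begin{equation}\label{eq:old}
\lambda(a)\lesssim a^{-t}\quad\text{for some } t<1/2,
\end{equation}
which covers truncation quasi-greedy bases. Later work showed that $\lambda$ is always dominated by some power of $1/a$ \cite{AAB2023}, and that nearly unconditional bases need not be truncation quasi-greedy \cite{AAB2024}. As far as we know, the range in \eqref{eq:old} has not been enlarged.

Three questions guide this paper. What is the optimal condition on $\lambda$? For which bases can it be dropped? Which spaces with a GT dual have a nearly unconditional basis at all?

We answer the first one completely. If $\XX^*$ is a GT space, a nearly unconditional basis of $\XX$ is equivalent to the unit vector basis of $c_0$ as soon as $\liminf_{a\to0^+}a\lambda(a)=0$ (Theorem~\ref{thm:gap}). On the other hand, $c_0$ has a nearly unconditional Markushevich basis with $\lambda(a)\approx1/a$ (Theorem~\ref{thm:example}). So the exponent $1/2$ in \eqref{eq:old} can be replaced with $1$, and the endpoint $t=1$ fails. As to the second question, the condition can be dropped for democratic bases (Theorem~\ref{thm:char}) and for Schauder bases of $\SL_\infty$-spaces (Theorem~\ref{thm:Schauder}). We settle the third question for $\SL_\infty$-spaces (Corollary~\ref{cor:existence}). In particular, $C[0,1]$ has a nearly unconditional Markushevich basis but no nearly unconditional Schauder basis.

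\section{Preliminaries on terminology and background}\noindent
Our terminology follows \cite{AABBL}, and we refer to \cite{AK2016} for classical Banach space theory. The symbol $\XX$ stands for an infinite-dimensional separable Banach space over the real or complex field $\FF$. A \emph{basis} of $\XX$ is a sequence $\XB=(\xx_n)_{n=1}^\infty$ with dense linear span that admits biorthogonal functionals $(\xx_n^*)_{n=1}^\infty$ and satisfies
\[
b:=\sup_n\norm{\xx_n}<\infty,\qquad c:=\sup_n\norm{\xx_n^*}<\infty.
\]
The coefficients $(\xx_n^*(f))_{n=1}^\infty$ of any $f\in\XX$ form a null sequence. If they determine $f$, we have a \emph{Markushevich basis}. For $A\subseteq\NN$ finite we put $S_A(f)=\sum_{n\in A}\xx_n^*(f)\xx_n$, and $\XB$ is a \emph{Schauder basis} if $\sup_m\Vert S_{\{1,\dots,m\}}\Vert<\infty$. The \emph{unconditionality constants} are $\kk_m=\sup_{|A|\le m}\norm{S_A}$.

Let $\EE_A$ be the set of families of unimodular scalars indexed by $A$. We write $\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\xx_n$ for $\varepsilon\in\EE_A$, $\Ind_A=\sum_{n\in A}\xx_n$, and $\varepsilon(f)=(\sgn(\xx_n^*(f)))_n$. The basis is \emph{democratic} if $\norm{\Ind_A}\lesssim\norm{\Ind_B}$ whenever $|A|\le|B|$. We will measure a finite set $A$ by
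\begin{align*}
K(A)&=\sup_{\varepsilon\in\EE_A}\norm{\Ind_{\varepsilon,A}}=\sup_{\norm{f^*}\le1}\sum_{n\in A}|f^*(\xx_n)|,\\
H(A)&=\sup_{\norm{f^*}\le1}\Big(\sum_{n\in A}|f^*(\xx_n)|^2\Big)^{1/2}.
\end{align*}
Notice that $H(A)^2\le bK(A)$, and that $\XB$ is equivalent to the unit vector basis of $c_0$ if and only if $\sup_AK(A)<\infty$.

Let $\Cu=\{f\in\XX\colon\sup_n|\xx_n^*(f)|\le1\}$ and $A(a,f)=\{n\colon|\xx_n^*(f)|\ge a\}$. The basis is \emph{nearly unconditional} if for each $0<a<1$ there is a constant $\phi(a)$, which we take to be optimal, such that
\[
\norm{S_A(f)}\le\phi(a)\norm f,\quad f\in\Cu,\ A\subseteq A(a,f).
\]
The function $\lambda$ of \cite{AABBL} gives the optimal constant in
\[
\min_{n\in A(a,f)}|\xx_n^*(f)|\,\norm{\Ind_{\varepsilon(f),A(a,f)}}\le\lambda(a)\norm f,\quad f\in\Cu.
\]
For a nearly unconditional basis there is a smallest constant $\Gamma$, with $\Gamma\le\phi(a)$ for all $a$, such that
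\begin{equation}\label{eq:QGLC}
\norm{\Ind_{\varepsilon,A}}\le\Gamma\norm{\Ind_{\varepsilon,A}+f}
\end{equation}
whenever $\varepsilon\in\EE_A$ and the coefficients of $f\in\Cu$ vanish on $A$. In fact, \eqref{eq:QGLC} characterizes near unconditionality \cite[Theorem 2.6]{AAB2023}.

Any finite family of scalars satisfies
\begin{equation}\label{eq:four}
\sum_{n\in A}|z_n|\le4\max_{B\subseteq A}\Big|\sum_{n\in B}z_n\Big|.
\end{equation}
Applying this to $z_n=\varepsilon_nf^*(\xx_n)$ and using \eqref{eq:QGLC}, we get
\begin{equation}\label{eq:UCC}
K(A)\le4\Gamma\norm{\Ind_{\varepsilon,A}},\quad\varepsilon\in\EE_A.
\end{equation}

We need two further threshold functions:
\[
\psi(a)=\sup_{f\in\Cu\setminus\{0\}}\frac{aK(A(a,f))}{\norm f},\quad 0<a\le1;\qquad
\Phi(s)=\sup_{\norm f\le1}K(A(s,f)),\quad s>0.
\]
The function $\Phi$ is clearly non-increasing. So is $\psi$, because $A(a',f)=A(a,af/a')$ for $a\le a'$. By \eqref{eq:UCC}, and by \eqref{eq:four} with $z_n=\xx_n^*(f)f^*(\xx_n)$,
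\begin{equation}\label{eq:compare}
\psi(a)\le4\Gamma\lambda(a),\qquad\lambda(a)\le4\phi(a),\qquad0<a<1.
\end{equation}
Since $f/c\in\Cu$ when $\norm f\le1$, we have $\Phi(s)=0$ for $s>c$ and
\begin{equation}\label{eq:Phi}
\Phi(s)\le\frac{\psi(s/c)}{s},\quad0<s\le c.
\end{equation}
In particular, $\psi$ and $\Phi$ are finite if $\XB$ is nearly unconditional.

Finally, a Banach space $\YY$ is a \emph{GT space} if there is a constant $C_g$ such that
\[
\sum_{n\in A}\norm{T(y_n)}_2\le C_g\norm T\sup_{\varepsilon\in\EE_A}\Big\Vert\sum_{n\in A}\varepsilon_ny_n\Big\Vert
\]
for every operator $T\colon\YY\to\ell_2$ and every finite family $(y_n)_{n\in A}$ in $\YY$. The dual of an $\SL_\infty$-space, such as $c_0$ or $C[0,1]$, is isomorphic to a complemented subspace of some $L_1(\mu)$, and is a GT space \cite{LP1968,LR1969}.

\section{How fast must the threshold functions grow?}\noindent
We first show that a bound for $\psi$ at a single threshold propagates to all thresholds. The lemma is an integral version of the submultiplicative estimates in \cite[Lemma 2.2]{AAB2023}.

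\begin{lemma}\label{lem:power}
Let $\XB$ be a nearly unconditional basis. If $0<a_0\le1$ and $t>0$ satisfy $a_0^t\psi(a_0)<t$, then $\psi(a)\lesssim a^{-t}$ for $0<a\le1$.
\end{lemma}

\begin{proof}
Given $f\in\Cu$ and $0<s\le1$, put
\[
g=f-\int_s^1\Ind_{\varepsilon(f),A(u,f)}\,du.
\]
Then $|\xx_n^*(g)|=\min\{|\xx_n^*(f)|,s\}$ for all $n$. Hence $g/s\in\Cu$ and $A(a_0,g/s)=A(a_0s,f)$, so $a_0sK(A(a_0s,f))\le\psi(a_0)\norm g$. Estimating $\norm g$ by the triangle inequality gives
\[
\psi(a_0s)\le\psi(a_0)\Big(1+\int_s^1\frac{\psi(u)}{u}\,du\Big).
\]
Fix $0<r\le a_0$, and set $M=\sup_{r\le a\le1}a^t\psi(a)<\infty$ and $\gamma=a_0^t\psi(a_0)/t<1$. If $a=a_0s\in[r,a_0]$, the last integral is at most $Ms^{-t}/t$, whence $a^t\psi(a)\le\psi(a_0)+\gamma M$. If $a\ge a_0$, then $a^t\psi(a)\le\psi(a_0)$. Thus $M\le\psi(a_0)/(1-\gamma)$, and this bound does not depend on $r$.
\end{proof}

Choosing $a_0=1$ we recover the fact, proved in \cite{AAB2023}, that $\psi(a)\lesssim a^{-t}$ always holds for some $t>0$.

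\begin{lemma}\label{lem:cake}
Let $\XB$ be a nearly unconditional basis, $A\subseteq\NN$ finite, $\norm{f^*}\le1$, and $m_A=\sum_{n\in A}|f^*(\xx_n)|$. Then, for all $\varepsilon\in\EE_A$ and $a>0$,
\[
\Big\Vert\sum_{n\in A}\varepsilon_nf^*(\xx_n)\,\xx_n^*\Big\Vert\le\int_0^c\min\{m_A,\Phi(s)\}\,ds\le a\,m_A+c\,\Phi(a).
\]
\end{lemma}

\begin{proof}
If $\norm f\le1$, then
\[
\sum_{n\in A}|f^*(\xx_n)|\,|\xx_n^*(f)|=\int_0^c\sum_{n\in A\cap A(s,f)}|f^*(\xx_n)|\,ds,
\]
and the integrand is bounded both by $m_A$ and by $\Phi(s)$. For the second inequality, split the integral at $a$.
\end{proof}

As in \cite{DKK2003,AABBL}, we will apply the GT property to the coefficient map of $\XX^*$. The gain comes from using Lemma~\ref{lem:cake}, rather than the constants $\kk_m$, to estimate the outcome.

\begin{lemma}\label{lem:GT}
Let $\XB$ be a nearly unconditional basis of $\XX$, and suppose that $\XX^*$ is a GT space. For $A\subseteq\NN$ finite:
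\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item\label{GT:a} if $\psi(a)\lesssim a^{-t}$ with $t>0$, then $K(A)\lesssim H(A)^{1+t}$;
\item\label{GT:b} $K(A)\le4C_g\,\kk_{|A|}H(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\XX^*\to\ell_2(A)$, $g^*\mapsto(g^*(\xx_n))_{n\in A}$, has norm $H(A)$. Testing it on the family $(f^*(\xx_n)\xx_n^*)_{n\in A}$, where $\norm{f^*}\le1$, we obtain
\[
\sum_{n\in A}|f^*(\xx_n)|\le C_gH(A)\sup_{\varepsilon\in\EE_A}\Big\Vert\sum_{n\in A}\varepsilon_nf^*(\xx_n)\,\xx_n^*\Big\Vert.
\]
By \eqref{eq:four} the supremum is at most $4\kk_{|A|}$, which gives \ref{GT:b}. In case \ref{GT:a}, \eqref{eq:Phi} yields $\Phi(s)\le Cs^{-1-t}$ for some $C$. By Lemma~\ref{lem:cake}, the supremum is then at most
\[
\int_0^\infty\min\{K(A),Cs^{-1-t}\}\,ds\lesssim K(A)^{t/(1+t)}.
\]
Hence $K(A)\lesssim H(A)K(A)^{t/(1+t)}$.
\end{proof}

\begin{theorem}\label{thm:gap}
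Let $\XB$ be a nearly unconditional basis of $\XX$, and suppose that $\XX^*$ is a GT space. If $\XB$ is not equivalent to the unit vector basis of $c_0$, then
\[
\psi(a)\ge\frac1a\quad\text{and}\quad\lambda(a)\ge\frac1{4\Gamma a},\qquad0<a<1.
\]
\end{theorem}

\begin{proof}
Suppose that $a_0\psi(a_0)<1$ for some $a_0$. By continuity, there is $0<t<1$ with $a_0^t\psi(a_0)<t$. Lemmas~\ref{lem:power} and~\ref{lem:GT} give
\[
K(A)\lesssim H(A)^{1+t}\le(bK(A))^{(1+t)/2}.
\]
Since $(1+t)/2<1$, the numbers $K(A)$ are bounded, a contradiction. The estimate for $\lambda$ follows from \eqref{eq:compare}.
\end{proof}

Next we look for sufficient conditions that do not involve thresholds. Put
\[
\varphi_u(m)=\sup_{|A|\le m}K(A),\qquad\Theta_m=\sum_{j=1}^m\Big(\frac{\varphi_u(j)}{j}\Big)^2.
\]
If $\norm{f^*}\le1$, the $j$th largest of the numbers $|f^*(\xx_n)|$, $n\in A$, is at most $\varphi_u(j)/j$. Therefore
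\begin{equation}\label{eq:Theta}
H(A)^2\le\Theta_{|A|}.
\end{equation}

\begin{lemma}\label{lem:subpower}
Let $\XB$ be a nearly unconditional basis of $\XX$, and suppose that $\XX^*$ is a GT space. If $\Theta_m\lesssim m^\eta$ for every $\eta>0$, then $\XB$ is equivalent to the unit vector basis of $c_0$.
\end{lemma}

\begin{proof}
Pick $t>0$ with $\psi(a)\lesssim a^{-t}$. By Lemma~\ref{lem:GT} and \eqref{eq:Theta}, $\varphi_u(m)\lesssim\Theta_m^{(1+t)/2}$. The hypothesis then gives $\varphi_u(m)\lesssim m^{1/4}$. It follows that $(\Theta_m)$ is bounded, and hence so is $\varphi_u$.
\end{proof}

To exploit democracy we need vectors with many coefficients of maximal modulus. Milman \cite{Milman1970} found such vectors in finite-dimensional subspaces of $c_0$. We use a nonlinear variant of his lemma.

\begin{lemma}\label{lem:BU}
Let $\XB$ be a nearly unconditional basis of $\XX$. Let $F\subseteq\XX^*$ be a real-linear subspace of real dimension $2k$ such that $\sum_n|u(\xx_n)|\le R\norm u$ for all $u\in F$. Then there is $B\subseteq\NN$ with $|B|=k$ and $K(B)\le2\psi(1)R$.
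\end{lemma}

\begin{proof}
Let $S_F$ be the unit sphere of $F$. For each $u\in S_F$ there is a finite linear combination $f$ of $\XB$ with $\norm f\le1$ and $\re u(f)>1/2$. Compactness and a partition of unity yield $N\ge k$ and a continuous map $\sigma$ from $S_F$ into the unit ball of the span of $\xx_1,\dots,\xx_N$ such that $\re u(\sigma(u))>1/2$. Replacing $\sigma(u)$ with $(\sigma(u)-\sigma(-u))/2$, we may assume that $\sigma$ is odd.

Let $\tau(u)$ be the $k$th largest of the numbers $|\xx_n^*(\sigma(u))|$, $1\le n\le N$, and put
\[
z_n(u)=\sgn(\xx_n^*(\sigma(u)))\,\big(|\xx_n^*(\sigma(u))|-\tau(u)\big)_+.
\]
Each $z_n$ is continuous and odd, and for each $u$ at most $k-1$ of the scalars $z_n(u)$ are nonzero. By the Borsuk--Ulam theorem, the map
\[
S_F\to\FF^{k-1},\quad u\mapsto\Big(\sum_{n=1}^Nn^iz_n(u)\Big)_{i=0}^{k-2},
\]
vanishes at some $u$. Since Vandermonde matrices are invertible, $z_n(u)=0$ for all $n$. Thus the largest modulus of the coefficients of $f=\sigma(u)$ is $\tau=\tau(u)$, and it is attained at least $k$ times. Moreover, $1/2<|u(f)|\le R\tau$. As $f/\tau\in\Cu$, we get $K(A(1,f/\tau))\le\psi(1)/\tau\le2\psi(1)R$.
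\end{proof}

\begin{proposition}\label{prop:cotype}
Let $\XB$ be a nearly unconditional basis of $\XX$, and suppose that $\XX^*$ has cotype $q<\infty$. Then $\inf_{|B|=k}K(B)\lesssim k^{(q-1)/2}$ for $k\in\NN$.
\end{proposition}

\begin{proof}
By a theorem of Figiel, Lindenstrauss and Milman \cite{FLM1977}, there is $\gamma>0$ such that every $m$-dimensional real subspace of $\XX^*$ contains a $2$-Euclidean subspace of dimension at least $\gamma m^{2/q}$. So, given $k$, there are $m\lesssim k^{q/2}$ and a $4k$-dimensional subspace $E$ of the real span of $\xx_1^*,\dots,\xx_m^*$ that carries a Euclidean norm with $|u|\le\norm u\le2|u|$.

The quadratic form $u\mapsto\sum_{n=1}^mu(\xx_n)^2$ has trace at most $4b^2m$ on $(E,|\cdot|)$. Hence at least $2k$ of its eigenvalues do not exceed $2b^2m/k$. On the span $F$ of $2k$ corresponding eigenvectors, the Cauchy--Schwarz inequality gives
\[
\sum_n|u(\xx_n)|\le\sqrt2\,b\,m\,k^{-1/2}\norm u\lesssim k^{(q-1)/2}\norm u.
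\]
Now apply Lemma~\ref{lem:BU}.
\end{proof}

We can now collect the results of this section.

\begin{theorem}\label{thm:char}
Let $\XB$ be a nearly unconditional basis of $\XX$, and suppose that $\XX^*$ is a GT space. The following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{c:a} $\XB$ is equivalent to the unit vector basis of $c_0$.
\item\label{c:b} $\liminf_{a\to0^+}a\lambda(a)=0$.
\item\label{c:c} $\lim_m\kk_m/\sqrt m=0$.
\item\label{c:d} $\XB$ is democratic.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly \ref{c:a} implies the other conditions, and \ref{c:b} implies \ref{c:a} by Theorem~\ref{thm:gap}.

Assume \ref{c:c}. By Lemma~\ref{lem:GT}\,\ref{GT:b} and \eqref{eq:Theta},
\[
1-\frac{\Theta_{m-1}}{\Theta_m}=\frac{\varphi_u(m)^2}{m^2\Theta_m}\le\frac{16C_g^2\kk_m^2}{m^2}=o\Big(\frac1m\Big).
\]
Hence $\log\Theta_m=o(\log m)$, and Lemma~\ref{lem:subpower} applies.

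Assume \ref{c:d}. We recall why the GT space $\XX^*$ has cotype $q$ for all $q>2$. Given a finite family $(f_i^*)$ in $\XX^*$, pick norm-one functionals $\xi_i$ with $\xi_i(f_i^*)=\norm{f_i^*}$. Applying the GT property to the operators $f^*\mapsto(\alpha_i\xi_i(f^*))_i$ with $\sum_i|\alpha_i|^2=1$, we obtain
\[
\Big(\sum_i\norm{f_i^*}^2\Big)^{1/2}\le C_g\sup_{|\varepsilon_i|=1}\Big\Vert\sum_i\varepsilon_if_i^*\Big\Vert.
\]
So no $\ell_r$ with $2<r\le\infty$ is finitely representable in $\XX^*$. By the Maurey--Pisier theorem \cite{MP1976}, the infimum of the cotypes of $\XX^*$ is $2$.

Democracy and \eqref{eq:UCC} give $\varphi_u(k)\lesssim\inf_{|B|=k}K(B)$. By Proposition~\ref{prop:cotype}, $\varphi_u(k)\lesssim k^{(q-1)/2}$ for all $q>2$. Then $\Theta_m\lesssim m^{q-2}$ for all $q>2$, and Lemma~\ref{lem:subpower} applies again.
\end{proof}

\section{Existence of nearly unconditional bases in spaces containing \texorpdfstring{$c_0$}{c0}}\noindent
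This section shows that conditions \ref{c:b} and \ref{c:c} in Theorem~\ref{thm:char} are optimal. We start from copies of the Walsh system and link them along trees. The links are designed so that a large signed sum of coefficients in one block forces a large average coefficient in a smaller block.

If $N=2^j$ with $j\ge0$, let $G_N=\ZZ_2^j$ and let $w_k(t)=(-1)^{k\cdot t}$, $k,t\in G_N$, be the Walsh functions. For functions on $G_N$ we put $\langle g,h\rangle=N^{-1}\sum_tg(t)h(t)$ and $\widehat g(k)=\langle g,w_k\rangle$. We have $g=\sum_k\widehat g(k)w_k$, and
\begin{equation}\label{eq:Walsh}
\norm{\widehat g}_2\le\norm g_\infty\le\norm{\widehat g}_1,\qquad\sum_k\widehat g(k)=g(0),
\end{equation}
where the norms of $\widehat g$ refer to the counting measure. On $G_{4^r}=\ZZ_2^r\times\ZZ_2^r$ we consider the bent function $\beta_r(t,t')=(-1)^{t\cdot t'}$. It satisfies $|\widehat{\beta_r}(k)|=2^{-r}$ for all $k$.

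We define a forest in which each node $\nu$ has a \emph{size}, which is a power of two, and we write $G(\nu)$ for the group of that order. The roots are the positive integers $r$, and the size of $r$ is $4^r$. The children of a node $\nu$ are the triples $\nu'=(\nu,u,N)$ such that
\[
u\in\{-1,0,1\}^{G(\nu)},\qquad N\text{ is a power of two},\qquad2N\le|u|,
\]
where $|u|$ is the number of nonzero entries of $u$. The size of $\nu'$ is $N$. Each node has finitely many children and sizes strictly decrease, so the tree below each root is finite. To the child $\nu'=(\nu,u,N)$ we attach the functional
\[
L_{\nu'}(z)=\frac1{2\sqrt{N|u|}}\sum_{k\in G(\nu)}u_kz_k,\quad z\in\FF^{G(\nu)}.
\]
It satisfies
\begin{equation}\label{eq:L}
N|L_{\nu'}(z)|\le\tfrac12\norm z_1,\qquad\sqrt N\,|L_{\nu'}(z)|\le\tfrac12\norm z_2.
\end{equation}

Let $\XX$ be any separable infinite-dimensional Banach space. By a theorem of Ovsepian and Pe{\l}czy\'nski \cite{OP1975}, it has a Markushevich basis $(\ee_r)_{r=1}^\infty$ with $\norm{\ee_r}=1$ and $\sup_r\norm{\ee_r^*}<\infty$. We will spread each $\ee_r$ over a whole block, a device that also appears in \cite{OP1975}. Let $\YY=(\bigoplus_\nu\ell_\infty(G(\nu)))_{c_0}$, which is isometric to $c_0$, and put
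\[
\WW=\{(x,g)\in\XX\oplus_\infty\YY\colon\langle g_r,\beta_r\rangle=\ee_r^*(x)\text{ for every root }r\}.
\]
Subtracting $\ee_r^*(x)\beta_r$ from each $g_r$ defines an isomorphism of $\WW$ onto $\XX\oplus\YY_0$, where $\YY_0=\{g\in\YY\colon\langle g_r,\beta_r\rangle=0\text{ for all }r\}$. The space $\YY_0$ is infinite-dimensional and complemented in $\YY$, so it is isomorphic to $c_0$ (see \cite[Chapter 2]{AK2016}). Thus $\WW\simeq\XX\oplus c_0$. The same isomorphism shows that the pairs $(x,g)$ with $g$ finitely supported are dense in $\WW$.

Given $f=(x,g)\in\WW$, we define $\alpha_\nu(f)\in\FF^{G(\nu)}$ recursively by
\begin{equation}\label{eq:coef}
\alpha_r(f)=\widehat{g_r},\qquad\alpha_{\nu'}(f)(k)=\widehat{g_{\nu'}}(k)+L_{\nu'}(\alpha_\nu(f)),
\end{equation}
where $r$ is a root and $\nu'$ is a child of $\nu$. Conversely, given a finitely supported array $\alpha=(\alpha_\nu)_\nu$, we define $U(\alpha)=(x,g)\in\WW$ by
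\[
g_r=\sum_k\alpha_r(k)w_k,\qquad
g_{\nu'}=\sum_k\big(\alpha_{\nu'}(k)-L_{\nu'}(\alpha_\nu)\big)w_k,\qquad
x=\sum_r\langle g_r,\beta_r\rangle\,\ee_r.
\]
By induction along the trees, $\alpha_\nu(U(\alpha))=\alpha_\nu$ for all $\nu$. For $k\in G(\nu)$, let $\xx_{\nu,k}$ be the image under $U$ of the unit array at $(\nu,k)$, and let $\xx_{\nu,k}^*(f)=\alpha_\nu(f)(k)$. This is a biorthogonal system.

\begin{lemma}\label{lem:system}
The family $\XB=(\xx_{\nu,k})$ is a Markushevich basis of $\WW$. Moreover:
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{s:a} $\norm{U(\alpha)}\le2\max_\nu\norm{\alpha_\nu}_1$ for every finitely supported $\alpha$.
\item\label{s:b} $\norm{\alpha_\nu(f)}_2\le2\norm f$ for every $f\in\WW$ and every node $\nu$.
\item\label{s:c} If $f\in\Cu$, $0<a\le1$, and $|\alpha_\nu(f)(k)|\ge a$ for all $k$ in a set $S\subseteq G(\nu)$, then
\[
\sum_{k\in S}|\alpha_\nu(f)(k)|\le\frac{91}{a}\norm f.
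\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U(\alpha)=(x,g)$. By \eqref{eq:Walsh} and \eqref{eq:L}, $\norm{g_r}_\infty\le\norm{\alpha_r}_1$ and $\norm{g_{\nu'}}_\infty\le\norm{\alpha_{\nu'}}_1+\frac12\norm{\alpha_\nu}_1$. Besides, $\norm x\le\sum_r2^{-r}\norm{\alpha_r}_1$. This proves \ref{s:a}. Similarly, $\norm{\alpha_r(f)}_2\le\norm f$ and $\norm{\alpha_{\nu'}(f)}_2\le\norm f+\frac12\norm{\alpha_\nu(f)}_2$, so \ref{s:b} follows by induction. In particular, the vectors and the functionals are bounded.

If all the coefficients of $f=(x,g)\in\WW$ vanish, then $g=0$ by \eqref{eq:coef}. Hence $\ee_r^*(x)=0$ for all $r$, and $f=0$. If $g$ is finitely supported, then so is the array $\alpha=(\alpha_\nu(f))_\nu$, because each tree is finite. Since $f$ and $U(\alpha)$ have the same coefficients, $f=U(\alpha)$. So the span of $\XB$ is dense, and $\XB$ is a Markushevich basis.

To prove \ref{s:c}, write $f=(x,g)$, let $s=|S|$, and let $\Sigma$ be the sum to be estimated. Note that $\Sigma\ge as$. If $s<64a^{-2}$, then $\Sigma\le2\sqrt s\norm f\le16\norm f/a$ by \ref{s:b}. Otherwise, there is a power of two $N$ with
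\[
\frac{a^2s}{128}<N\le\frac{a^2s}{64}.
\]
Taking the signs of the real parts or those of the imaginary parts, we find $u\in\{-1,0,1\}^{G(\nu)}$ with support $S$ such that $|\sum_ku_k\alpha_\nu(f)(k)|\ge\Sigma/2$. The triple $\nu'=(\nu,u,N)$ is a child of $\nu$. Summing \eqref{eq:coef} over $k\in G(\nu')$ and using \eqref{eq:Walsh}, we get
\[
\frac14\sqrt{\frac Ns}\,\Sigma\le N|L_{\nu'}(\alpha_\nu(f))|=\Big|\sum_k\alpha_{\nu'}(f)(k)-g_{\nu'}(0)\Big|\le N+\norm f.
\]
Therefore
\[
\Sigma\le4\sqrt{sN}+4\sqrt{\frac sN}\,\norm f\le\frac\Sigma2+\frac{4\sqrt{128}}{a}\norm f,
\]
and \ref{s:c} follows.
\end{proof}

\begin{theorem}\label{thm:example}
Every separable Banach space that contains $c_0$, and in particular $c_0$ itself, has a nearly unconditional Markushevich basis with
\[
\lambda(a)\approx\phi(a)\approx\frac1a,\quad0<a<1,\qquad\text{and}\qquad\kk_m\approx\sqrt m,\quad m\in\NN.
\]
\end{theorem}

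\begin{proof}
By Sobczyk's theorem, such a space $\XX$ is isomorphic to $\XX\oplus c_0$, hence to $\WW$. So it suffices to consider the basis $\XB$ of Lemma~\ref{lem:system}, enumerated in any order. Parts \ref{s:a} and \ref{s:c} of that lemma give $\phi(a)\le182/a$. Parts \ref{s:a} and \ref{s:b} give $\kk_m\le4\sqrt m$.

For the lower bounds, let $B_r=\{r\}\times G(r)$. The component of $\Ind_{B_r}$ at the root $r$ takes the value $4^r$ at $0$, so $K(B_r)\ge4^r$. Let $f_r=(\ee_r,g)\in\WW$, where $g_r=\beta_r$ and all the other components of $g$ vanish. Then $\norm{f_r}=1$, $f_r/2\in\Cu$, and the coefficients of $f_r$ on $B_r$ have modulus $2^{-r}$. Hence $\psi(2^{-r-1})\ge2^r$ and, by \eqref{eq:UCC},
\[
\kk_{4^r}\ge\norm{S_{B_r}(f_r)}\ge\frac{2^r}{4\Gamma}.
\]
By monotonicity, $\psi(a)\gtrsim1/a$ and $\kk_m\gtrsim\sqrt m$. We conclude by \eqref{eq:compare}.
\end{proof}

\begin{remark}\label{rem:brackets}
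If $\XX=c_0$ and $(\ee_r)$ is its unit vector basis, then $\WW$ is the $c_0$-sum of the finite-dimensional spaces spanned by the trees. So, in this case, the expansion of every vector converges if its terms are grouped by trees.
\end{remark}

\begin{remark}
The existence of a nearly unconditional basis for which $\phi$ does not grow logarithmically was left open in \cite[Section 3]{AAB2023}, and it appears as Problem 8 in the survey \cite{AAT}. Theorem~\ref{thm:example} provides such a basis.
\end{remark}

\section{Existence and uniqueness of nearly unconditional bases in \texorpdfstring{$\SL_\infty$}{L-infinity}-spaces}\noindent
Throughout this section, $\XB$ is a nearly unconditional basis of an $\SL_\infty$-space $\XX$. There are operators $J\colon\XX^*\to L_1(\mu)$ and $P\colon L_1(\mu)\to\XX^*$ such that $PJ$ is the identity and $\norm J\le1$. Put $\Lambda=\norm P$ and $y_n=J(\xx_n^*)$. We restrict $\mu$ to a $\sigma$-finite set supporting all the functions $y_n$ and, after a change of density, assume that it is a probability measure. Let $g_n\in L_\infty(\mu)$ represent the functional $v\mapsto P(v)(\xx_n)$. Then
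\begin{equation}\label{eq:yg}
\int g_ny_k\,d\mu=\delta_{n,k},\qquad\Big\Vert\sum_{n\in A}|g_n|\Big\Vert_\infty\le\Lambda K(A).
\end{equation}
In particular, $\norm{g_n}_\infty\le\Lambda b$ and $\norm{y_n}_1\le c$.

\begin{theorem}\label{thm:subseq}
Every nearly unconditional basis of an $\SL_\infty$-space has a subsequence equivalent to the unit vector basis of $c_0$.
\end{theorem}

\begin{proof}
Suppose that $(y_n)$ is equi-integrable. Choose $M$ such that $\int_{\{|y_n|>M\}}|y_n|\,d\mu\le1/(2\Lambda b)$ for all $n$. By \eqref{eq:yg}, $\int|g_n|\,d\mu\ge1/(2M)$, and so
\[
\frac{|A|}{2M}\le\Lambda K(A)\le4\Gamma\Lambda\norm{\Ind_A}\le4\Gamma\Lambda b|A|
\]
for every finite set $A$. Thus $\XB$ is democratic and $\sup_AK(A)=\infty$, which contradicts Theorem~\ref{thm:char}.

Since $(y_n)$ is not equi-integrable, it has a subsequence equivalent to the unit vector basis of $\ell_1$ by the Kadec--Pe{\l}czy\'nski theorem (see \cite[Section 5.2]{AK2016}). So there are an infinite set $\mathcal N\subseteq\NN$ and $\kappa>0$ such that $\Vert\sum_{n\in A}a_n\xx_n^*\Vert\ge\kappa\sum_{n\in A}|a_n|$ for all finite sets $A\subseteq\mathcal N$ and all scalars $a_n$. For such sets, Lemma~\ref{lem:cake} with $a=\kappa/2$ gives $K(A)\le2c\,\Phi(\kappa/2)/\kappa$.
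\end{proof}

Combining Theorems~\ref{thm:example} and~\ref{thm:subseq} we obtain the following characterization. It shows, for instance, that the $\SL_\infty$-spaces without copies of $c_0$ built in \cite{BD1980} have no nearly unconditional basis.

\begin{corollary}\label{cor:existence}
A separable infinite-dimensional $\SL_\infty$-space has a nearly unconditional basis if and only if it contains $c_0$.
\end{corollary}

We now turn to Schauder bases. The first step is to find functionals with many large coefficients and a controlled total mass.

\begin{lemma}\label{lem:flat}
Suppose that $\XB$ is not equivalent to the unit vector basis of $c_0$. There is a constant $C$ with the following property: for every $D\in\NN$ there are $f^*\in\XX^*$ with $\norm{f^*}=1$ and $A\subseteq\NN$ with $|A|=D$ such that
\[
\min_{n\in A}|f^*(\xx_n)|\ge\frac1C,\qquad\sum_{n=1}^\infty|f^*(\xx_n)|\le CD.
\]
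\end{lemma}

\begin{proof}
Put $\delta=1/(2c)$ and $\Omega_n=\{|g_n|\ge\delta\}$. By \eqref{eq:yg}, $\int_{\Omega_n}|y_n|\,d\mu\ge1/(2\Lambda b)$. We claim that for every $m$ there is a set $B$ with $|B|=m$ and $\mu(\bigcap_{n\in B}\Omega_n)>0$.

If this fails for some $m$, almost every point lies in fewer than $m$ of the sets $\Omega_n$. Let $A$ be finite, $\norm{f^*}\le1$, and $m_A=\sum_{n\in A}|f^*(\xx_n)|$. For any scalars, $\max_n|z_n|$ is at most the average of $|\sum_n\pm z_n|$ over all choices of signs. Hence, by Lemma~\ref{lem:cake},
\[
\frac{m_A}{2\Lambda b}\le m\int\max_{n\in A}|f^*(\xx_n)y_n|\,d\mu\le m\big(a\,m_A+c\,\Phi(a)\big),\quad a>0.
\]
Taking $a=1/(4\Lambda bm)$ we get a bound for $m_A$ that depends neither on $A$ nor on $f^*$. This contradiction proves the claim.

Let $B$ be as in the claim. By \eqref{eq:yg} there is $\varepsilon\in\EE_B$ with $\norm{\Ind_{\varepsilon,B}}\ge\delta m/\Lambda$. Let $\mathcal C$ be the convex set of all finite linear combinations of $(\xx_n)_{n\notin B}$ that belong to $\Cu$, and put $\kappa=\delta/(\Lambda\Gamma)$. By \eqref{eq:QGLC}, the set $\Ind_{\varepsilon,B}+\mathcal C$ does not meet the open ball of radius $\kappa m$ centered at $0$. The Hahn--Banach theorem gives $f^*$ of norm one with $\re f^*\ge\kappa m$ on $\Ind_{\varepsilon,B}+\mathcal C$. Consequently,
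\[
\kappa m+\sum_{n\notin B}|f^*(\xx_n)|\le\sum_{n\in B}|f^*(\xx_n)|\le bm.
\]
So $\sum_{n=1}^\infty|f^*(\xx_n)|\le2bm$, and at least $\kappa m/(2b)$ indices $n\in B$ satisfy $|f^*(\xx_n)|\ge\kappa/2$. It remains to take $m=\lceil2bD/\kappa\rceil$.
\end{proof}

The second step is a lower bound for partial sums in $L_1$. Its underlying idea, that different scales contribute to the norm at different heights, goes back to Bochkarev \cite{Boch1975}. It was applied to bases of $C$ and $L_1$ by Kwapie\'n and Szarek \cite{KS1979} and by Szarek \cite{Szarek1979}. We prove the version that we need.

\begin{lemma}\label{lem:Boch}
Given $C\ge1$ and $\omega\colon(0,1]\to[0,\infty)$, there is $D_0$ with the following property. If $v_1,\dots,v_D\in L_1(\mu)$, $h_1,\dots,h_D\in L_\infty(\mu)$ and $m_1,\dots,m_D\ge0$ satisfy
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{B:a} $\int v_jh_k\,d\mu=\delta_{j,k}$ and $\norm{h_k}_\infty\le C$ for all $j$ and $k$,
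\item\label{B:b} $\Vert\sum_{j\le n}v_j\Vert_1\le C$ for all $n\le D$, and
\item\label{B:c} $\sum_jm_j\le CD$, and $\Vert\sum_{j\in S}\pm v_j\Vert_1\le a\sum_{j\in S}m_j+\omega(a)$ for all sets $S$, all choices of signs and all $0<a\le1$,
\end{enumerate}
then $D\le D_0$.
\end{lemma}

\begin{proof}
Put $w=D^{-1}\sum_j|v_j|$, so that $\norm w_1\le2C$. We first prove that, for $M\ge1$,
\begin{equation}\label{eq:UI}
\frac1D\sum_{j=1}^D\int_{\{|v_j|>Mw\}}|v_j|\,d\mu\le\tau(M):=\inf_{0<a\le1}\Big(2Ca+\frac{4\omega(a)}M\Big).
\end{equation}
The left-hand side vanishes if $M\ge D$. Otherwise, let $S$ be a random set that contains each $j$ independently with probability $p=M/(2D)$. At each point $t$, the set $N(t)=\{j\colon|v_j(t)|>Mw(t)\}$ has at most $D/M$ elements. So, for $j\in N(t)$, the event $S\cap N(t)=\{j\}$ has probability at least $p(1-pD/M)=p/2$. Hence
\[
\frac p2\sum_{j\in N(t)}|v_j(t)|\le\mathbb E\max_{j\in S}|v_j(t)|.
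\]
Averaging over signs and using \ref{B:c}, the integral of the right-hand side is at most $apCD+\omega(a)$. This gives \eqref{eq:UI}. Note that $\tau(M)\to0$ as $M\to\infty$.

For $n\in\ZZ$ let $V_n=\sum_{1\le j\le\min\{n,D\}}v_j$. For $T\ge1$, let $V_n^T(t)$ be the scalar of modulus at most $Tw(t)$ that is closest to $V_n(t)$, and put $R_n^T=V_n-V_n^T$. If $1\le n\le D$, then $|R_n^T-R_{n-1}^T|\le2|v_n|$, and this difference vanishes outside the set
\[
E_n=\{\max\{|V_n|,|V_{n-1}|\}>Tw\}.
\]
For all other $n$, $R_n^T=R_{n-1}^T$. By \ref{B:b}, $\int_{E_n}w\,d\mu\le2C/T$. Applying \eqref{eq:UI} with $M=\sqrt T$ we obtain
\begin{equation}\label{eq:tail}
\frac1D\sum_{n\in\ZZ}\norm{R_n^T-R_{n-1}^T}_1\le\rho(T):=\frac{4C}{\sqrt T}+2\tau(\sqrt T),
\end{equation}
and $\rho(T)\to0$ as $T\to\infty$.

Let $I=\ZZ\cap[1-D,2D]$. For an integer $1\le s\le D$ put $l_s=\sum_{j=1}^s1/j$ and, for a family $W=(W_n)_{n\in\ZZ}$ in $L_1(\mu)$,
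\[
F_s(W)=\frac1{Dl_s}\sum_{k=1}^D\sum_{j=1}^s\frac1j\int(W_{k+j}-W_{k-j})\,h_k\,d\mu.
\]
By \ref{B:a}, $\int V_nh_k\,d\mu$ equals $1$ if $n\ge k$ and $0$ otherwise, so $F_s(V)=1$. The triangle inequality gives
\begin{equation}\label{eq:F1}
|F_s(W)|\le\frac{2C}D\sum_{n\in I}\norm{W_n}_1,\qquad
|F_s(W)|\le\frac{2Cs}D\sum_{n\in\ZZ}\norm{W_n-W_{n-1}}_1.
\end{equation}
Moreover, $|\sum_{j=1}^s\sin(j\theta)/j|\le2$ for all $s$ and $\theta$, so the operator $(z_k)_k\mapsto(\sum_{j=1}^s(z_{k+j}-z_{k-j})/j)_k$ has norm at most $4$ on $\ell_2(\ZZ)$. Applying it to the restriction of $(V_n^T(t))_n$ to $I$, and then using the Cauchy--Schwarz inequality at each point $t$, we get
\begin{equation}\label{eq:F2}
|F_s(V^T)|\le\frac{1}{Dl_s}\int4\sqrt{3D}\,Tw\cdot C\sqrt D\,d\mu\le\frac{14C^2T}{l_s}.
\end{equation}

Set $T_0=1$. Choose recursively integers $s_i\ge1$ and numbers $T_{i+1}>T_i$, depending only on $C$ and $\omega$, such that
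\[
\frac{14C^2T_i}{l_{s_i}}\le\frac14,\qquad2Cs_i\,\rho(T_{i+1})\le\frac14.
\]
Suppose that $s_i\le D$, and apply $F_{s_i}$ to the decomposition
\[
V=V^{T_i}+(V^{T_{i+1}}-V^{T_i})+R^{T_{i+1}}.
\]
By \eqref{eq:F2}, \eqref{eq:F1} and \eqref{eq:tail}, the first and the last terms contribute at most $1/4$ each. Hence
\[
\frac12\le\frac{2C}D\sum_{n\in I}\Vert V_n^{T_{i+1}}-V_n^{T_i}\Vert_1.
\]
Since $\sum_i|V_n^{T_{i+1}}-V_n^{T_i}|\le|V_n|$ and $|I|=3D$, the right-hand sides add up to at most $6C^2$. So at most $12C^2$ indices $i$ satisfy $s_i\le D$, and we can take $D_0=\max\{s_i\colon0\le i\le12C^2\}$.
\end{proof}

\begin{theorem}\label{thm:Schauder}
Every nearly unconditional Schauder basis of an $\SL_\infty$-space is equivalent to the unit vector basis of $c_0$.
\end{theorem}

\begin{proof}
Suppose that $\XB$ is a counterexample. Given $D\in\NN$, let $C$, $f^*$ and $A=\{n_1<\dots<n_D\}$ be as in Lemma~\ref{lem:flat}. Put $n_0=0$ and, for $1\le j\le D$,
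\[
v_j=\sum_{n_{j-1}<n\le n_j}f^*(\xx_n)\,y_n,\qquad
h_j=\frac{g_{n_j}}{f^*(\xx_{n_j})},\qquad
m_j=\sum_{n_{j-1}<n\le n_j}|f^*(\xx_n)|.
\]
We check the conditions of Lemma~\ref{lem:Boch}. By \eqref{eq:yg}, condition \ref{B:a} holds with constant $C\Lambda b$. Since $\sum_{j\le l}v_j=J(f^*\circ S_{\{1,\dots,n_l\}})$, condition \ref{B:b} holds with the basis constant of $\XB$. Finally, $\sum_jm_j\le CD$, and Lemma~\ref{lem:cake} gives \ref{B:c} with $\omega=c\,\Phi$. None of these bounds depends on $D$, so we reach a contradiction for $D$ large.
\end{proof}

\begin{corollary}
If a separable $\SL_\infty$-space contains $c_0$ but is not isomorphic to $c_0$, then it has a nearly unconditional Markushevich basis and no nearly unconditional Schauder basis. This is the case for $C[0,1]$.
\end{corollary}

Remark~\ref{rem:brackets} shows that Theorem~\ref{thm:Schauder} fails if the expansions are only required to converge after grouping their terms into finite blocks.

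\section{Concluding remarks on uniqueness and on the efficiency of the TGA}\noindent
It was proved in \cite{DKK2003} that $c_0$ is the only Banach space with a unique quasi-greedy basis. With Theorem~\ref{thm:Schauder} at hand, the same characterization holds for a larger class.

\begin{corollary}
A Banach space has a unique nearly unconditional Schauder basis, up to equivalence, if and only if it is isomorphic to $c_0$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:Schauder} gives uniqueness in $c_0$. Conversely, a unique nearly unconditional Schauder basis is equivalent to all its changes of signs, so it is unconditional. Then the space has a unique semi-normalized unconditional basis, and it is isomorphic to $c_0$, $\ell_1$ or $\ell_2$ by \cite{LZ1969}. The last two spaces have conditional quasi-greedy Schauder bases \cite{DM2001,Woj2000}, and quasi-greedy bases are nearly unconditional \cite[Proposition 4.5]{DKK2003}.
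\end{proof}

Our results also determine the performance of the TGA. Let $\mathcal G_m(f)$ be the projection of $f$ onto $m$ of its coordinates of largest modulus, and let $\sigma_m(f)$ be the distance from $f$ to the set of linear combinations of $m$ basis vectors. The \emph{Lebesgue constant} $\leb_m$ is the smallest number such that $\norm{f-\mathcal G_m(f)}\le\leb_m\sigma_m(f)$ for all $f$. The worst possible behavior in a Banach space is $\leb_m\approx m$ (see \cite{BBG2017}). In $\SL_\infty$-spaces, near unconditionality allows only the two extremes.

\begin{corollary}
A nearly unconditional basis of an $\SL_\infty$-space either is equivalent to the unit vector basis of $c_0$, and hence greedy, or satisfies $\leb_m\gtrsim m$.
\end{corollary}

\begin{proof}
If the first alternative fails, Lemma~\ref{lem:flat} and \eqref{eq:UCC} give a set $A$ with $|A|=m$ and $\norm{\Ind_A}\gtrsim m$. Theorem~\ref{thm:subseq} gives a set $B$ disjoint from $A$ with $|B|=m$ and $\norm{\Ind_B}\lesssim1$. For $f=\Ind_A+2\cdot\Ind_B$ we have $f-\mathcal G_m(f)=\Ind_A$ and $\sigma_m(f)\le2\norm{\Ind_B}$.
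\end{proof}

Theorems~\ref{thm:gap} and~\ref{thm:char} hold for every space whose dual is a GT space, whereas the proofs of Theorems~\ref{thm:subseq} and~\ref{thm:Schauder} use the structure of $L_1$. We do not know whether the last two theorems remain true under the sole assumption that $\XX^*$ is a GT space.

\end{document}
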